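\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\title[Degrees of non-Hausdorff unitary cohomology]{On the degrees of non-Hausdorff unitary cohomology of semisimple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\fr}{\mathfrak}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Hyp}{\mathbf H}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\begin{abstract}
We determine all degrees in which a semisimple Lie group has non-Hausdorff continuous cohomology with unitary coefficients. They are read off from the fixed sets of compact tori in the symmetric space. In particular, we compute the first such degree for every simple Lie group, which answers a question of Bader, Glasner, Gorfine and Sauer. The degrees form an interval for Hermitian groups and in rank one, but not in general.
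\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a connected, non-compact, semisimple Lie group with finite center, $K$ is a maximal compact subgroup, and $X=G/K$ is the symmetric space, of dimension $d$. For a unitary representation of $G$ on a Hilbert space $\cH$, the continuous cochains carry the compact-open topology, and $H^q_c(G,\cH)$ carries the quotient topology. The latter is Hausdorff exactly when the coboundaries are closed, that is, when cohomology and reduced cohomology agree in degree $q$.

\begin{defin}
An integer $q$ is a \emph{torsion degree} of $G$ if $H_c^q(G,\cH)$ is non-Hausdorff for some unitary representation $\cH$. We write $T(G)$ for the set of torsion degrees and $m(G)$ for its minimum.
\end{defin}

By a theorem of A.~Guichardet, $1\notin T(G)$ if and only if $G$ has property (T), see \cite{bhv}. So the absence of torsion in a given degree is a higher analogue of property (T). It was considered by U.~Bader and P.~Nowak \cite{bader-nowak}, and has been studied systematically by Bader, M.~Glasner, Y.~Gorfine and R.~Sauer \cite{bggs}. These authors show that $m(G)-1$ is the least degree in which a non-isolated point of the unitary dual has cohomology, and that $\sqrt d\leqslant m(G)\leqslant\lceil d/2\rceil$ for simple groups with property (T). They compute $m(G)$ for $SO^\circ(p,q)$, $SU(p,q)$ and $Sp(p,q)$, and propose to compute it for all simple groups. The isolated cohomological representations had been characterized by D.~Vogan \cite{vogan-isolated}, see also the work of N.~Bergeron \cite{bergeron}.

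Beyond the first degree, isolation no longer decides the matter. A non-isolated representation with cohomology in degree $q$ produces torsion in degree $q$ or $q+1$, and the general results of \cite{bggs} do not say in which. There the ambiguity is resolved for $SO^\circ(n,1)$ and $SU(2,1)$.

Our main result describes $T(G)$ for every $G$. By a \emph{torus} we mean a compact, connected, abelian subgroup $S\leqslant G$, possibly trivial. Its fixed set $X^S$ is a totally geodesic subspace of even codimension, and we put
\[
r(S)=\tfrac12\bigl(d-\dim X^S\bigr).
\]
We call a symmetric space $Y$ \emph{basic} if, up to scale, it is the line $\R$, a real hyperbolic space $\Hyp^k_\R$ with $k\geqslant2$, or a complex hyperbolic space $\Hyp^k_\C$ with $k\geqslant1$. We set
\[
I(\R)=\{1\},\qquad I(\Hyp^k_\R)=\{1,k\},\qquad I(\Hyp_\C^k)=\{1,2,\ldots,2k\}.
\]

\begin{thm}\label{thm: main}
An integer $q$ is a torsion degree of $G$ if and only if there are a torus $S\leqslant G$ and an isometric splitting $X^S=Y\times Y'$ with $Y$ basic such that
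\[
q=r(S)+i+j,
\]
where $i\in I(Y)$ and $j$ is the degree of a non-zero parallel differential form on $Y'$.
\end{thm}

Here $Y'$ may be a point. The theorem concerns all unitary representations at once; we do not address the question in \cite{bggs} of a criterion for an individual representation. Its proof rests on cohomological induction, which we review in Section~\ref{sec: tori}, and on the fact that the center of the enveloping algebra acts trivially up to chain homotopy, which is used in Section~\ref{sec: small}.

The space $X^S$ has a basic factor precisely when the centralizer $Z_G(S)$ fails to have property (T). Taking $i=1$ and $j=0$, we obtain the following formula.

\begin{cor}\label{cor: first}
We have
\[
m(G)=1+\min\bigl\{r(S)\mid Z_G(S)\text{ does not have property (T)}\bigr\}.
\]
\end{cor}

This special case can also be extracted from \cite{bggs} together with Vogan's criterion \cite{vogan-isolated}. Evaluating it gives the table asked for in \cite{bggs}. For completeness we include the three families treated there.

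\begin{thm}\label{thm: table}
Let $G$ be simple, with Lie algebra $\fr g_0$. If $\fr g_0$ is $\fr{so}(n,1)$ or $\fr{su}(n,1)$, then $m(G)=1$. Otherwise $m(G)$ is as follows.
\[
\begin{array}{ll|c||l|c||l|c}
\fr g_0& &m(G)&\fr g_0&m(G)&\fr g_0&m(G)\\ \hline
\fr{sl}(n,\R)&n\geqslant3&n&\fr g_{2(2)}&4&\fr g_2(\C)&6\\
\fr{sl}(n,\C)&n\geqslant3&n&\fr f_{4(4)}&12&\fr f_4(\C)&16\\
\fr{sl}(n,\HH)&n\geqslant3&2n-1&\fr f_{4(-20)}&6&\fr e_6(\C)&17\\
\fr{so}(n,\C)&n\geqslant7&n-1&\fr e_{6(6)}&14&\fr e_7(\C)&28\\
\fr{sp}(2n,\C)&n\geqslant2&2n&\fr e_{6(2)}&14&\fr e_8(\C)&58\\
\fr{sp}(2n,\R)&n\geqslant2&2n-1&\fr e_{6(-14)}&12&&\\
\fr{so}^*(2n)&n\geqslant5&2n-3&\fr e_{6(-26)}&10&&\\
\fr{su}(p,q)&p,q\geqslant2&p+q-1&\fr e_{7(7)}&23&&\\
\fr{so}(p,2)&p\geqslant3&\lceil p/2\rceil+1&\fr e_{7(-5)}&22&&\\
\fr{so}(p,q)&p,q\geqslant3&p+q-2&\fr e_{7(-25)}&19&&\\
\fr{sp}(p,1)&p\geqslant2&p+1&\fr e_{8(8)}&44&&\\
\fr{sp}(p,q)&p,q\geqslant2&2p+2q-2&\fr e_{8(-24)}&40&&
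\end{array}
\]
\end{thm}

By Theorem~\ref{thm: main}, all torsion degrees lie between $m(G)$ and $d+1-m(G)$. For many groups they fill this range.

\begin{cor}\label{cor: interval}
If $X$ is Hermitian or has rank one, then
\[
T(G)=\{q\mid m(G)\leqslant q\leqslant d+1-m(G)\}.
\]
\end{cor}

In general, however, cohomology can become Hausdorff again above $m(G)$.

\begin{cor}\label{cor: sl}
For $n\geqslant10$, the torsion degrees of $SL(n,\C)$ are the integers from $n$ to $n^2-n$, with the exception of the eight numbers $n+j$ and $n^2-n-j$, where $j\in\{1,2,4,6\}$.
\end{cor}

\begin{rem}\label{rem: sl}
It is shown in \cite{bggs} that torsion in degree $q$ requires non-isolated representations with cohomology in degrees $q-1$ and $q$ which cannot be separated in the unitary dual. This condition does not characterize $T(G)$. As the proof of Corollary~\ref{cor: sl} shows, $SL(n,\C)$ has a non-isolated irreducible representation with cohomology in both degrees $n+3$ and $n+4$, whereas $n+4$ is not a torsion degree.
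\end{rem}

The results pass to cocompact lattices.

\begin{cor}\label{cor: lattice}
Let $\Gamma\leqslant G$ be a cocompact lattice. Then $H^q(\Gamma,\cH)$ is Hausdorff for all unitary representations $\cH$ of $\Gamma$ if and only if $q\notin T(G)$. In that case there is $c>0$, depending only on $X$, such that for every torsion-free such $\Gamma$ the Laplace eigenvalues on the exact $q$-forms of $\Gamma\backslash X$ are at least $c$.
\end{cor}

\section{Fixed sets of tori: examples and induced representations}\label{sec: tori}

In this section and the next, $G$ has trivial center and is therefore linear. Real Lie algebras carry a subscript $0$, which is dropped upon complexification. Let $\fr g=\fr k\oplus\fr p$ be the Cartan decomposition and $\theta$ the Cartan involution.

Every torus is conjugate to a torus $S\leqslant K$. The centralizer $L=Z_G(S)$ of the latter is a connected reductive group, and
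\begin{equation}\label{eq: de rham}
X^S=L/(L\cap K)=\R^a\times X_1\times\cdots\times X_s .
\end{equation}
Here $\R^a$ comes from the center of $L$, and the $X_l$ are the symmetric spaces of the non-compact simple factors $L_l$ of $L$. The group $L_l$ fails to have property (T) if and only if $X_l$ is basic \cite{bhv}. By uniqueness of the de Rham decomposition, a basic factor of $X^S$ is either a line in $\R^a$ or one of the $X_l$.

To a Harish-Chandra module $\tau$ of $L$ we attach the polynomial
\[
P_\tau(t)=\sum_j\dim\Hom_{L\cap K}\bigl(\Lambda^j(\fr l\cap\fr p),\tau\bigr)\,t^j .
\]
We use the same notation for $G$ and for the factors of $L$. It is multiplicative under outer tensor products. For a basic space $Y$, put $Q_Y(t)=\sum_{i\in I(Y)}t^{i-1}$.

\begin{exa}\label{exa: trivial}
The group $L\cap K$ acts on $\fr l_0\cap\fr p_0$ as the holonomy group of $X^S$. So, if $\tau$ is trivial, the coefficient of $t^j$ in $P_\tau$ is the dimension of the space of parallel $j$-forms on $X^S$. Every character $\chi$ of $\R^a$ has $P_\chi=(1+t)^a$.
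\end{exa}

\begin{exa}\label{exa: complementary}
Suppose that $X_l$ is basic. By B.~Kostant's description of the spherical dual \cite{kostant}, the non-trivial spherical unitary representations of $L_l$ whose parameter is close to that of the trivial one belong to the complementary series. This is an interval of irreducible spherical principal series representations with the trivial representation at one end. As a module over $L_l\cap K$, each of them is the space of functions on the unit tangent sphere. By Frobenius reciprocity, $P_\tau$ counts the alternating forms on the tangent space that are invariant under the stabilizer of a unit vector. For $\Hyp^k_\R$ this stabilizer acts as $SO(k-1)$ on $\R\oplus\R^{k-1}$, and for $\Hyp^k_\C$ as $U(k-1)$ on $\R^2\oplus\C^{k-1}$. We obtain
\[
(1+t)(1+t^{k-1})\qquad\text{and}\qquad(1+t)^2(1+t^2+\cdots+t^{2k-2}),
\]
respectively. In both cases $P_\tau=(1+t)Q_{X_l}$.
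\end{exa}

Next we recall the Langlands classification, in the form given in \cite[\S\S6.5, 6.6]{vogan-book}. A \emph{datum} $(MA,\delta,\nu)$ consists of the $\theta$-stable Levi factor $MA$ of a cuspidal parabolic subgroup, a discrete series representation $\delta$ of $M$, and $\nu\in\fr a^*$. The representation parabolically induced from it has infinitesimal character $(\lambda_\delta,\nu)$, where $\lambda_\delta$ is that of $\delta$. Its restriction to $K$ does not depend on $\nu$, and its lowest $K$-types have multiplicity one.

\begin{thm}[Langlands, Vogan]\label{thm: langlands}
If $(\lambda_\delta,\nu)$ is regular, the lowest $K$-types lie in a single composition factor $J(\delta,\nu)$. Every irreducible Harish-Chandra module with regular infinitesimal character is isomorphic to some $J(\delta,\nu)$, and the datum is unique up to conjugation by $K$.
\end{thm}

Return to $L=Z_G(S)$ and choose $x\in i\fr s_0$ with centralizer $\fr l$. Let $\fr u$ be the sum of the eigenspaces of $\operatorname{ad}x$ with positive eigenvalue. The algebras $\fr q=\fr l\oplus\fr u$ arising in this way are the \emph{$\theta$-stable parabolic subalgebras}. Note that $\dim(\fr u\cap\fr p)=r(S)$.

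Let $\fr a_0\subseteq\fr l_0\cap\fr p_0$ be maximal abelian, and let $\rho_{\fr a}$ be the half sum of a positive system of restricted roots of $L$. For $\nu\in\fr a^*$, let $\tau_\nu$ be the irreducible spherical module of $L$ with parameter $\nu$, so that $\tau_{\rho_{\fr a}}$ is trivial. We write $\sigma_{\fr q,\nu}$ for the module of $G$ cohomologically induced from $\tau_\nu$ in degree $\dim(\fr u\cap\fr k)$, normalized as in \cite{knapp-vogan}. Then $A_{\fr q}=\sigma_{\fr q,\rho_{\fr a}}$ is the module of Vogan and G.~Zuckerman \cite{vogan-zuckerman}; it has the infinitesimal character of the trivial representation. The trivial module of $L$ is in the good range, which is an open condition, so $\tau_\nu$ is in the good range for $\nu$ near $\rho_{\fr a}$.

For a $K$-type $E$, let $t(E)$ be the largest eigenvalue of $x$ on $E$ and $E^{\rm top}$ the corresponding eigenspace, which is a module over $L\cap K$. Let $t_0$ be the trace of $x$ on $\fr u\cap\fr p$. In our situation, the basic theorems on cohomological induction read as follows.

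\begin{thm}[Cohomological induction]\label{thm: induction}
Let $MA$ be the centralizer of $\fr a_0$ in $G$. There is a discrete series representation $\delta_{\fr q}$ of $M$ such that, for all $\nu$ near $\rho_{\fr a}$,
\begin{enumerate}
\item $\sigma_{\fr q,\nu}$ is irreducible and isomorphic to $J(\delta_{\fr q},\nu)$,
\item $\sigma_{\fr q,\nu}$ is unitarizable if and only if $\tau_\nu$ is,
\item no $K$-type $E$ with $t(E)<t_0$ occurs in $\sigma_{\fr q,\nu}$, and, if $t(E)=t_0$, then
\[
\Hom_K(E,\sigma_{\fr q,\nu})\cong\Hom_{L\cap K}\bigl(E^{\rm top},\tau_\nu\otimes\Lambda^{r(S)}(\fr u\cap\fr p)\bigr).
\]
\end{enumerate}
\end{thm}

For (1), see \cite[Theorems 8.2 and 11.225]{knapp-vogan}; the case $\nu=\rho_{\fr a}$ is in \cite[\S6]{vogan-zuckerman}. Statement (2) is \cite[Theorem 1.3]{vogan-unitary}, and (3) is the description of the bottom layer in \cite[Chapter V]{knapp-vogan}. We also need the following case of a theorem of S.~Salamanca-Riba \cite{salamanca}.

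\begin{thm}[Salamanca-Riba]\label{thm: salamanca}
An irreducible unitary representation of $G$ with the infinitesimal character of the trivial representation is isomorphic to some $A_{\fr q}$.
\end{thm}

We record two consequences of Theorem~\ref{thm: induction}. If the Casimir element $\Omega$ acts by a scalar on a module $\sigma$, we denote this scalar by $-\lambda(\sigma)$. By (1), the number $\lambda(\sigma_{\fr q,\nu})+\langle\nu,\nu\rangle$ does not depend on $\nu$. Since $\lambda(A_{\fr q})=0$, we get
\begin{equation}\label{eq: casimir}
\lambda(\sigma_{\fr q,\nu})=\langle\rho_{\fr a},\rho_{\fr a}\rangle-\langle\nu,\nu\rangle .
\end{equation}
Secondly, all eigenvalues of $x$ on $\Lambda^j\fr p$ are at most $t_0$, and the $t_0$-eigenspace is
\[
\Lambda^{r(S)}(\fr u\cap\fr p)\otimes\Lambda^{j-r(S)}(\fr l\cap\fr p).
\]
If we decompose $\Lambda^j\fr p$ into $K$-types $E$, this eigenspace is also the sum of the $E^{\rm top}$ with $t(E)=t_0$. Summing (3) over the decomposition gives
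\begin{equation}\label{eq: shift}
P_{\sigma_{\fr q,\nu}}(t)=t^{r(S)}P_{\tau_\nu}(t).
\end{equation}

\section{A lemma about small eigenvalues}\label{sec: small}

For a unitary representation $\cH$, with Fr\'echet space of smooth vectors $\cH^\infty$, let
\[
C^j(\cH)=\Hom_K(\Lambda^j\fr p,\cH^\infty),\qquad\partial^j\colon C^j(\cH)\to C^{j+1}(\cH)
\]
be the relative Lie algebra complex. The Killing form and the inner product of $\cH$ define an inner product on it. Both $\partial$ and its formal adjoint $\partial^*$ are given by matrices over the enveloping algebra $U(\fr g)$ which do not depend on $\cH$. For an irreducible representation $\sigma$ the complex is finite-dimensional, and Kuga's lemma \cite[II.2]{borel-wallach} says that
\begin{equation}\label{eq: kuga}
\partial\partial^*+\partial^*\partial=\lambda(\sigma).
\end{equation}
Thus $\norm\partial^2\leqslant\lambda(\sigma)$ whenever the complex is non-zero. If $\lambda(\sigma)\neq0$, the complex is exact, and hence
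\begin{equation}\label{eq: ranks}
\sum_j\rank(\partial^j_\sigma)\,t^j=\frac{P_\sigma(t)}{1+t}.
\end{equation}

Let $\Omega_K$ be the Casimir element of $K$. By E.~Nelson's estimates \cite[\S6]{nelson}, each $u\in U(\fr g)$ is dominated, uniformly in all unitary representations, by a power of $1-\Omega+2\Omega_K$. As $\Lambda^*\fr p$ has only finitely many $K$-types, there is a constant $C_u$ such that
\begin{equation}\label{eq: nelson}
\norm{uv}\leqslant C_u\norm v
\end{equation}
whenever $\sigma$ is irreducible and unitary, $|\lambda(\sigma)|\leqslant1$, and $v$ is a value of a cochain in $C^*(\sigma)$.

The first step of the next proof is a quantitative form of Wigner's lemma \cite[I.4]{borel-wallach}. The passage to the limit of Langlands data in the second step is Vogan's method from \cite{vogan-isolated}.

\begin{lem}\label{lem: small}
Let $\sigma_n$ be irreducible unitary representations of $G$ with $C^*(\sigma_n)\neq0$ and $\lambda(\sigma_n)\to0$. After passing to a subsequence, there are a $\theta$-stable parabolic subalgebra $\fr q$ and parameters $\nu_n\to\rho_{\fr a}$ such that $\sigma_n\cong\sigma_{\fr q,\nu_n}$ and $\tau_{\nu_n}$ is unitarizable.
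\end{lem}

\begin{proof}
Let $z$ be a central element of $U(\fr g)$ that annihilates the trivial module. The modules $U(\fr g)\otimes_{U(\fr k)}\Lambda^j\fr p$ form a projective resolution of the trivial $(\fr g,K)$-module, and multiplication by $z$ lifts the zero map. It is therefore null-homotopic. So, on $C^*(\sigma_n)$, we have
\[
\sigma_n(z)=\partial h+h\partial,
\]
where $h$ is given by matrices over $U(\fr g)$ that do not depend on $n$. By \eqref{eq: nelson}, the norm of $h$ is bounded in $n$, and $\norm\partial\to0$ by \eqref{eq: kuga}. Since the complexes are non-zero, the scalars $\sigma_n(z)$ tend to $0$. Hence the infinitesimal characters of the $\sigma_n$ converge to that of the trivial representation. In particular, they are regular for large $n$.

By Theorem~\ref{thm: langlands}, we may write $\sigma_n\cong J(\delta_n,\nu_n)$. Up to conjugacy there are finitely many groups $MA$, and each $M$ has finitely many discrete series representations with infinitesimal character in a given bounded set. Along a subsequence, $MA$ and $\delta_n=\delta$ are therefore constant, and $\nu_n\to\nu_\infty$. The module $J(\delta,\nu_\infty)$ has the infinitesimal character of the trivial representation.

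We claim that it is unitarizable. Let $\pi_\nu$ be the representation induced from $(MA,\delta,\nu)$, realized in the compact picture, and let $e$ be the projection onto a lowest $K$-type. This $K$-type has multiplicity one, so $\varphi_\nu(g)=\operatorname{tr}(e\pi_\nu(g)e)$ equals the corresponding function of $J(\delta,\nu)$. It depends continuously on $\nu$ and is positive definite for $\nu=\nu_n$, hence also for $\nu=\nu_\infty$. Thus a non-zero finite sum of $K$-finite matrix coefficients of the irreducible module $J(\delta,\nu_\infty)$ is positive definite, and the claim follows.

By Theorems~\ref{thm: salamanca} and \ref{thm: induction}(1), we have $J(\delta,\nu_\infty)\cong A_{\fr q}\cong J(\delta_{\fr q},\rho_{\fr a})$ for some $\fr q$. By the uniqueness in Theorem~\ref{thm: langlands}, we may conjugate all our data by one element of $K$ so that $MA$ is the group attached to $\fr q$, $\delta=\delta_{\fr q}$ and $\nu_\infty=\rho_{\fr a}$. For large $n$, Theorem~\ref{thm: induction}(1) now gives $\sigma_n\cong\sigma_{\fr q,\nu_n}$, and (2) shows that $\tau_{\nu_n}$ is unitarizable.
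\end{proof}

\section{Continuous cohomology of semisimple groups}

By van Est's theorem and the passage to smooth vectors, $H^q_c(G,\cH)$ is isomorphic, as a topological vector space, to the cohomology of the Fr\'echet complex $C^*(\cH)$; see \cite{blanc} and \cite[Chapter IX]{borel-wallach}. So it is Hausdorff if and only if $\partial^{q-1}$ has closed range. The center $Z$ of $G$ lies in $K$ and acts trivially on $\fr p$, whence $C^*(\cH)=C^*(\cH^Z)$. It follows that $T(G)=T(G/Z)$. Since the tori of $G$ and of $G/Z$ have the same fixed sets, we may assume that $Z$ is trivial when determining $T(G)$.

The next lemma is a form of the familiar relation between closed range and spectral gap, compare \cite{bggs}. We give a proof because we need to keep track of the degree.

\begin{lem}\label{lem: gap}
An integer $q$ is a torsion degree if and only if there are irreducible unitary representations $\sigma_n$ with $\partial^{q-1}_{\sigma_n}\neq0$ and $\lambda(\sigma_n)\to0$.
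\end{lem}

\begin{proof}
Given such a sequence, let $\cH=\bigoplus_n\sigma_n$. Choose a unit vector $\alpha_n\in C^{q-1}(\sigma_n)$ orthogonal to the cocycles of $\sigma_n$, and hence to those of $\cH$. Then $\partial^*\alpha_n=0$, so $\norm{\partial\alpha_n}^2=\lambda(\sigma_n)$ by \eqref{eq: kuga}. By \eqref{eq: nelson}, we have $\partial\alpha_n\to0$ in the Fr\'echet space $C^q(\cH)$. If $\partial^{q-1}$ had closed range, the open mapping theorem would give cocycles $\beta_n$ with $\alpha_n-\beta_n\to0$. This is impossible, as $\norm{\alpha_n-\beta_n}\geqslant1$.

Suppose that there is no such sequence. By \eqref{eq: kuga}, there is then $c>0$ such that $\lambda(\sigma)\geqslant c$ for all irreducible unitary $\sigma$ with $\partial_\sigma^{q-1}\neq0$. Put $f(t)=1/t$ for $t\geqslant c$ and $f(t)=0$ otherwise. Any unitary representation $\cH$ is a direct sum of direct integrals of irreducible ones. Let $F$ be the operator on $\cH$ acting on each constituent $\sigma$ by the scalar $f(\lambda(\sigma))$. It is bounded and commutes with $G$, so it acts continuously on $C^*(\cH)$. The identity
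\[
\partial F\partial^*\partial\alpha=\partial\alpha\qquad(\alpha\in C^{q-1})
\]
holds in each constituent by \eqref{eq: kuga}, and therefore in $\cH$. Hence the range of $\partial^{q-1}$ is the space of fixed vectors of the continuous operator $\partial F\partial^*$ on $C^q(\cH)$, which is closed.
\end{proof}

\section{Proofs of the main statements}

\begin{proof}[Proof of Theorem~\ref{thm: main} and Corollary~\ref{cor: first}]
Let $X^S=Y\times Y'$ with $Y$ basic. We may assume that $S\leqslant K$, and we choose $\fr q$ with Levi subgroup $L=Z_G(S)$. If $Y$ is a line, let $\tau_{\nu_n}$ be non-trivial unitary characters of $\R^a$ tending to the trivial one. If $Y=X_l$, let $\tau_{\nu_n}$ be complementary series representations of $L_l$ tending to the trivial one. In both cases the other factors of $L$ act trivially, and $\nu_n\to\rho_{\fr a}$. For large $n$, the module $\sigma_n=\sigma_{\fr q,\nu_n}$ is irreducible and unitarizable by Theorem~\ref{thm: induction}, and $0<\lambda(\sigma_n)\to0$ by \eqref{eq: casimir}. Let $B_{Y'}(t)$ be the Poincar\'e polynomial of the algebra of parallel forms on $Y'$. By \eqref{eq: shift}, \eqref{eq: ranks} and Examples~\ref{exa: trivial} and \ref{exa: complementary},
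\[
\sum_q\rank(\partial^{q-1}_{\sigma_n})\,t^q=t^{r(S)+1}Q_Y(t)B_{Y'}(t).
\]
So Lemma~\ref{lem: gap} shows that all the numbers $r(S)+i+j$ in the theorem are torsion degrees.

Conversely, let $q\in T(G)$. By Lemmas~\ref{lem: gap} and \ref{lem: small}, there are a torus $S$, a corresponding $\fr q$ and $\nu_n\to\rho_{\fr a}$ such that $\tau_{\nu_n}$ is unitarizable and $\partial^{q-1}\neq0$ for $\sigma_{\fr q,\nu_n}$. In accordance with \eqref{eq: de rham}, write
\[
\tau_{\nu_n}=\chi\otimes\tau_1\otimes\cdots\otimes\tau_s,
\]
where $\chi$ is a unitary character of $\R^a$ and $\tau_l$ is a spherical unitary representation of $L_l$. As $n\to\infty$, the spherical functions tend to $1$ uniformly on compact sets. Fix a large $n$. Then $\tau_l$ is trivial if $L_l$ has property (T), and otherwise it is trivial or in the complementary series.

Since $\partial^{q-1}\neq0$, we have $\lambda(\sigma_{\fr q,\nu_n})>0$, so $\tau_{\nu_n}$ is non-trivial. If $\chi\neq1$, let $Y$ be a line in $\R^a$. Otherwise let $Y$ be a factor $X_l$ with $\tau_l$ non-trivial. Expanding the product in \eqref{eq: shift} and \eqref{eq: ranks}, we find that
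\begin{equation}\label{eq: degree}
q=r(S)+i+j_0+\sum_{X_l\neq Y}j_l,
\end{equation}
where $i\in I(Y)$, the number $j_0$ is the degree of a parallel form on the remaining Euclidean factor, and $t^{j_l}$ occurs in $P_{\tau_l}$.

Consider an index $l$ in this sum for which $j_l$ is not the degree of a non-zero parallel form on $X_l$. Then $\tau_l$ is in the complementary series. By Example~\ref{exa: complementary}, either $X_l=\Hyp^k_\R$ and $j_l\in\{1,k-1\}$, or $X_l=\Hyp^k_\C$ and $j_l<2k$ is odd. There is a circle $S_l\leqslant L_l\cap K$ whose fixed set $X_l'$ in $X_l$ has codimension two: a totally geodesic subspace of dimension $k-2$ in the first case, and a complex hyperplane in the second. In both cases $X'_l$ carries a non-zero parallel form of degree $j_l-1$.

The circles $S_l$ commute with $S$ and with each other, and $S_l$ acts trivially on the other factors of $X^S$. Together with $S$ they generate a torus $S'$, and $X^{S'}$ arises from $X^S$ by replacing each of these $X_l$ by $X'_l$. Each replacement raises $r$ by one and allows us to lower $j_l$ by one. Thus $X^{S'}=Y\times Y'$, and \eqref{eq: degree} takes the required form $q=r(S')+i+j$.

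The corollary follows, since $X^S$ has a basic factor if and only if $a\geqslant1$ or some $L_l$ fails to have property (T), that is, if and only if $L$ fails to have it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: table}]
Call the centralizer $L$ of a torus \emph{admissible} if it does not have property (T). By Corollary~\ref{cor: first}, we have to minimize $r$ over the admissible $L$, or equivalently to find the largest dimension $e$ of their symmetric spaces. Then $m(G)=1+(d-e)/2$. For $\fr{so}(n,1)$ and $\fr{su}(n,1)$ we take $L=G$. From now on $G$ has property (T). We describe groups up to local isomorphism.

\smallskip
\emph{Complex groups.} Here $L$ is the Levi factor of a parabolic subgroup $P$, and $r=\dim_\C G/P$. Every proper $L$ has non-compact center and is admissible. The least dimension of a flag variety is $n-1$ for $\fr{sl}(n,\C)$, it is $n-2$ for $\fr{so}(n,\C)$ with $n\geqslant7$, and it is $2n-1$ for $\fr{sp}(2n,\C)$. In types $G_2,F_4,E_6,E_7,E_8$ it is $5,15,16,27,57$.

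\smallskip
\emph{The groups $SL(n,\R)$ and $SL(n,\HH)$.} Decompose the standard representation into weight spaces of the torus. This shows that a proper $L$ lies in a centralizer of the form
\[
S\bigl(GL(n-2k,\R)\times GL(k,\C)\bigr)\quad\text{or}\quad S\bigl(GL(n-k,\HH)\times GL(k,\C)\bigr),
\]
for which $r=k(2n+1-3k)/2$ and $r=k(4n-1-3k)/2$, respectively. In the quaternionic case, the centralizer with $k=n$ has property (T), and every smaller centralizer lies in one with $k<n$. So we may take $1\leqslant k\leqslant n/2$ in the first case and $1\leqslant k\leqslant n-1$ in the second. Both expressions are concave in $k$, and comparing the endpoints shows that they are least at $k=1$. For $k=1$ the center is non-compact. The minima are thus $n-1$ and $2n-2$.

\smallskip
\emph{The other classical groups.} Now $L$ is a product of indefinite unitary groups and a group $G_0$ from the same family as $G$. If $L$ is admissible, it therefore lies in an admissible centralizer of one of two kinds: $G_0\times U(a,1)$ with $a\geqslant1$, or $G_0\times U(a,b)$ with $G_0$ not having property (T). For $SU(p,q)$ the first kind suffices. The values of $r$ are as follows, where the roles of $p$ and $q$ may also be exchanged.
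\[
\begin{array}{l|ll|ll}
G&\text{first kind}& &\text{second kind}&G_0\\ \hline
SU(p,q)&p+a(q-2)&a\leqslant p&&\\[2pt]
Sp(p,q)&2p+a(2q-3)&a\leqslant p&pq+p+q-3&Sp(1,1)\\[2pt]
SO(p,q)&p+a(q-3)&2a\leqslant p&bp-a(b-1)&SO(p-2a,1)\\
&&&ab+2a+2b&SO(2,2)\\[2pt]
Sp(2n,\R)&\binom{n+1}2-\binom{n-a}2-a&a<n&\binom{n+1}2-1-ab&Sp(2,\R)\\[2pt]
SO^*(2n)&\binom n2-\binom{n-a-1}2-a&a<n&\binom n2-1-ab&SO^*(4)\\[2pt]
&&&\binom n2-3-ab&SO^*(6)
\end{array}
\]
The expressions of the first kind are concave in $a$. For $Sp(p,1)$ and $SO(p,2)$ their minima are $p$ and $\lceil p/2\rceil$, attained at the largest $a$. In the other cases of the theorem the minimum is at $a=1$, and it equals $p+q-2$, $2p+2q-3$, $p+q-3$, $2n-2$ and $2n-4$, in the order of the rows.

The second kind gives nothing smaller. For $Sp(p,q)$ this is immediate. In the first orthogonal case, $q=2b+1$ and $2a\leqslant p-1$, so $r\geqslant p+(b-1)(p+1)/2$. This is at least $p+q-3$ if $p\geqslant3$, while for $p=2$ we have $r=q-1\geqslant\lceil q/2\rceil$. In the second orthogonal case, $(p,q)=(2a+2,2b+2)$ and $r=p+q-4+ab$. This is at least $p+q-3$ if $p,q\geqslant3$, and at least $p/2$ if $q=2$. In the last three rows, $a+b$ equals $n-1$, $n-2$ and $n-3$, and it suffices to use $ab\leqslant\lfloor(a+b)^2/4\rfloor$.

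\smallskip
\emph{Exceptional groups with a compact Cartan subgroup.} We use Vogan diagrams \cite[Chapter VI]{knapp} and the Bourbaki numbering of the simple roots. For a suitable positive system, $L$ corresponds to a proper subdiagram of the Dynkin diagram, in which the non-compact simple roots are painted. The center of $L$ is compact, and $\dim X^S$ is the number of its non-compact roots. It is admissible if and only if one of its components is $\fr{su}(k,1)$ or $\fr{so}(2k,1)$; these have $2k$ non-compact roots. In general, the number of non-compact roots of a component is at most
\[
\begin{array}{ccccccccc}
A_1&A_2&A_3&A_4&A_5&A_6&D_4&D_5&E_6\\ \hline
2&4&8&12&18&24&16&24&40
\end{array}
\]
with equality if all its simple roots are painted. Going through the subdiagrams, we obtain the following upper bounds for the dimension of the symmetric space of an admissible $L$.
\[
\begin{array}{c|l}
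G_2&2\text{ for }A_1\\
F_4&6\text{ for }B_3\text{ and }A_2A_1,\quad4\text{ otherwise}\\
E_6&14\text{ for }A_4A_1,\quad10\text{ otherwise}\\
E_7&26\text{ for }D_5A_1,\quad20\text{ for }A_5A_1,\quad18\text{ otherwise}\\
E_8&42\text{ for }E_6A_1,\quad28\text{ otherwise}
\end{array}
\]
Painting all simple roots gives $\fr g_{2(2)}$, $\fr f_{4(4)}$, $\fr e_{6(2)}$, $\fr e_{7(7)}$ and $\fr e_{8(8)}$. For these forms the largest bound is attained, so $e=2,6,14,26,42$, while $d=8,28,40,70,128$. In the remaining five cases we use that the real rank of $L$ is at most that of $G$.

The form $\fr f_{4(-20)}$ has $d=16$ and is obtained by painting $\alpha_3$ only. Then $B_3$ gives $\fr{so}(6,1)$, so $e=6$.

The form $\fr e_{6(-14)}$ has $d=32$ and real rank $2$. This excludes $\fr{su}(3,2)\oplus\fr{su}(1,1)$, so $e\leqslant10$. It is obtained by painting $\alpha_1$ only, and then $A_5$ gives $\fr{su}(5,1)$. Hence $e=10$.

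The forms $\fr e_{7(-5)}$ and $\fr e_{7(-25)}$ have $d=64$ and $54$, and real ranks $4$ and $3$. An admissible $L$ of type $D_5A_1$ has $\alpha_7$ painted. Its $D_5$-component cannot be $\fr{so}(6,4)$, for reasons of rank. If this component is non-compact, it is thus $\fr{so}^*(10)$ or $\fr{so}(8,2)$, and the dimension is $22$ or $18$. The first case occurs when exactly one of $\alpha_2,\alpha_5$ is painted. Now $\alpha_2+\alpha_5+\alpha_7$ has even inner product with every root, so its class modulo twice the root lattice is invariant under the Weyl group. The parity of the number of painted roots among $\alpha_2,\alpha_5,\alpha_7$ is therefore an invariant of the real form. The forms $\fr e_{7(-5)}$, $\fr e_{7(7)}$ and $\fr e_{7(-25)}$ arise by painting only $\alpha_1$, $\alpha_2$ and $\alpha_7$, respectively, so the parity is even just for the first. Hence $\fr{so}^*(10)\oplus\fr{su}(1,1)$ occurs for $\fr e_{7(-5)}$, where $e=22$, but not for $\fr e_{7(-25)}$. For the latter, $\fr{su}(3,3)\oplus\fr{su}(1,1)$ is excluded by rank as well, so $e\leqslant18$. Painting $\alpha_1$ and $\alpha_7$ corresponds to the coweight $\omega_1-\omega_7$ modulo $2$. This coweight has squared length $3/2$ and is thus conjugate to $\omega_7$. So this painting gives $\fr e_{7(-25)}$, with the subalgebra $\fr{so}(8,2)\oplus\fr{su}(1,1)$, and $e=18$.

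The form $\fr e_{8(-24)}$ has $d=112$ and real rank $4$. This excludes $\fr e_{6(2)}\oplus\fr{su}(1,1)$, so $e\leqslant34$. It is obtained by painting $\alpha_8$ only. Since $\omega_1-\omega_8$ is a root, and so conjugate to $\omega_8$, it is also obtained by painting $\alpha_1$ and $\alpha_8$. Then $E_6A_1$ gives $\fr e_{6(-14)}\oplus\fr{su}(1,1)$, and $e=34$.

\smallskip
\emph{The forms $\fr e_{6(6)}$ and $\fr e_{6(-26)}$.} Here $d=42$ and $26$. The involution $\theta$ acts as the diagram symmetry, and we are in the second form exactly when no root is painted. The centralizers correspond to symmetric subdiagrams, and each omitted pair of exchanged roots contributes a line to $X^S$. There are four maximal ones. Omitting $\{\alpha_1,\alpha_6\}$ gives a line together with $\fr{so}(7,1)$ or $\fr{so}(5,3)$, of dimension $8$ or $16$. Omitting $\{\alpha_3,\alpha_5\}$ gives dimension $4$ or $8$, and omitting $\alpha_4$ gives dimension $8$ or $10$. In each case the smaller value is the one for $\fr e_{6(-26)}$, and the value $16$ is attained by painting $\alpha_4$. Finally, omitting $\alpha_2$ gives $\fr{sl}(3,\HH)$ or, for $\fr e_{6(6)}$ only, $\fr{sl}(6,\R)$. These have property (T), and by the classical cases their admissible centralizers have dimension at most $6$ and $10$. Thus $e=16$ for $\fr e_{6(6)}$ and $e=8$ for $\fr e_{6(-26)}$.
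\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: interval}]
In Theorem~\ref{thm: main} we have $1\leqslant i+j\leqslant\dim X^S$. Hence a torus $S$ contributes only degrees with
\begin{equation}\label{eq: range}
r(S)+1\leqslant q\leqslant d-r(S),
\end{equation}
which gives one inclusion for every $G$.

Let $X$ be Hermitian, and let $S\leqslant K$ attain the minimum in Corollary~\ref{cor: first}. The complex structure is induced by an element of the center of $\fr k_0$, which lies in $\fr l_0$. So $X^S$ has no Euclidean factor, and all $X_l$ are Hermitian. Thus $X^S=\Hyp^k_\C\times Y'$, and the powers of the K\"ahler form of $Y'$ are non-zero parallel forms in all even degrees up to $\dim Y'$. Hence $S$ contributes all degrees in \eqref{eq: range}.

For $SO^\circ(n,1)$, the totally geodesic subspaces of dimension $n-2r\geqslant1$ are fixed sets of tori. They contribute $r+1$ and $n-r$, and so all degrees from $1$ to $n$. For $Sp(n,1)$ with $n\geqslant2$, the fixed set $\Hyp^n_\C$ contributes all degrees from $n+1$ to $3n$. For $F_{4(-20)}$, the fixed sets $\Hyp^6_\R\supset\Hyp^4_\R\supset\Hyp_\R^2$ contribute all degrees from $6$ to $11$. By Theorem~\ref{thm: table}, these are the asserted intervals.
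\end{proof}

\begin{proof}[Proofs of Corollary~\ref{cor: sl} and Remark~\ref{rem: sl}]
For $L=S(GL(n-1,\C)\times GL(1,\C))$ we have $r=n-1$ and $X^S=\R\times Y'$. The parallel forms on $Y'$ form the exterior algebra $H^*(SU(n-1),\R)$, with generators of degrees $3,5,\ldots,2n-3$. So $L$ contributes the degrees $n+j$, where $j$ is a sum of distinct such numbers. The set of these sums is invariant under $j\mapsto N-j$, where $N=n^2-2n$, and its elements below $7$ are $0,3,5$. For $n=8$ one checks that it contains $7,\ldots,N-7$. This persists for larger $n$, because the next generator $2n-1$ is at most $N-13$. Hence $L$ contributes exactly the set in the corollary.

Every proper Levi subgroup not conjugate to $L$ has $r\geqslant2(n-2)\geqslant n+6$. By \eqref{eq: range}, it contributes only degrees between $n+7$ and $n^2-n-7$, which we already have.

For the remark, take $\fr q$ with Levi subgroup $L$. The representation $A_{\fr q}$ is a limit of the representations $\sigma_{\fr q,\nu}$ induced from non-trivial unitary characters of $L$, so it is not isolated. By \eqref{eq: kuga} its differentials vanish, and by \eqref{eq: shift} its cohomology has Poincar\'e polynomial $t^{n-1}(1+t)(1+t^3)(1+t^5)\cdots(1+t^{2n-3})$. Both $t^{n+3}$ and $t^{n+4}$ occur in it.
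\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: lattice}]
Since $\Gamma$ is cocompact, Shapiro's lemma \cite{blanc} gives a topological isomorphism $H^q(\Gamma,\cH)\cong H^q_c(G,\operatorname{Ind}_\Gamma^G\cH)$, with unitary induction. So torsion for $\Gamma$ gives torsion for $G$. Conversely, a unitary representation $\cH$ of $G$ is a direct summand of $\operatorname{Ind}_\Gamma^G(\cH|_\Gamma)\cong\cH\otimes L^2(G/\Gamma)$, so torsion for $G$ gives torsion for $\Gamma$.

If $\Gamma$ is torsion-free, the de Rham complex of $\Gamma\backslash X$ is $C^*(L^2(\Gamma\backslash G))$. By \eqref{eq: kuga}, the Laplace eigenvalues on exact $q$-forms are the numbers $\lambda(\sigma)$ for the irreducible summands $\sigma$ of $L^2(\Gamma\backslash G)$ with $\partial^{q-1}_\sigma\neq0$. For $q\notin T(G)$, Lemma~\ref{lem: gap} bounds these away from zero, independently of $\Gamma$.
\end{proof}

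\begin{thebibliography}{99}

\bibitem{bggs} U.~Bader, M.~Glasner, Y.~Gorfine and R.~Sauer, \emph{On the unitary cohomology of semisimple groups}, arXiv:2609.08652 (2026).

\bibitem{bader-nowak} U.~Bader and P.~W.~Nowak, \emph{Cohomology of deformations}, J. Topol. Anal. \textbf{7} (2015), 81--104.

\bibitem{bhv} B.~Bekka, P.~de la Harpe and A.~Valette, \emph{Kazhdan's property (T)}, Cambridge University Press, 2008.

\bibitem{bergeron} N.~Bergeron, \emph{Repr\'esentations cohomologiques isol\'ees, applications cohomologiques}, J. Inst. Math. Jussieu \textbf{7} (2008), 205--246.

\bibitem{blanc} P.~Blanc, \emph{Sur la cohomologie continue des groupes localement compacts}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 137--168.

\bibitem{borel-wallach} A.~Borel and N.~Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.

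\bibitem{knapp} A.~W.~Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{knapp-vogan} A.~W.~Knapp and D.~A.~Vogan, \emph{Cohomological induction and unitary representations}, Princeton University Press, 1995.

\bibitem{kostant} B.~Kostant, \emph{On the existence and irreducibility of certain series of representations}, Bull. Amer. Math. Soc. \textbf{75} (1969), 627--642.

\bibitem{nelson} E.~Nelson, \emph{Analytic vectors}, Ann. of Math. (2) \textbf{70} (1959), 572--615.

\bibitem{salamanca} S.~A.~Salamanca-Riba, \emph{On the unitary dual of real reductive Lie groups and the $A_{\mathfrak q}(\lambda)$ modules: the strongly regular case}, Duke Math. J. \textbf{96} (1999), 521--546.

\bibitem{vogan-book} D.~A.~Vogan, \emph{Representations of real reductive Lie groups}, Birkh\"auser, 1981.

\bibitem{vogan-unitary} D.~A.~Vogan, \emph{Unitarizability of certain series of representations}, Ann. of Math. (2) \textbf{120} (1984), 141--187.

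\bibitem{vogan-isolated} D.~A.~Vogan, \emph{Isolated unitary representations}, in: Automorphic forms and applications, IAS/Park City Math. Ser. \textbf{12}, Amer. Math. Soc., 2007, 379--398.

\bibitem{vogan-zuckerman} D.~A.~Vogan and G.~J.~Zuckerman, \emph{Unitary representations with non-zero cohomology}, Compositio Math. \textbf{53} (1984), 51--90.

\end{thebibliography}

\end{document}
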